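# Pretty good state transfer across an involution, without field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kempton, Lippner and Yau proved that a suitable potential induces pretty good state transfer between symmetric vertices of a connected graph whose involution fixes a vertex or an edge. They also proved that on a path a potential at the two ends suffices. Their proofs use irreducibility of characteristic polynomials and traces in Galois extensions. We give one short proof of both theorems that uses neither. As the potential at the two vertices passes through infinity, the relevant eigenvalues are permuted cyclically. Summing the shifts of a linear relation among them gives exactly the hypothesis of Kronecker's theorem.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $V$ and adjacency matrix $A$. A *potential* is a function $Q:V\to\mathbb R$, regarded as a diagonal matrix. The Hamiltonian $A+Q$ has *pretty good state transfer* (PGST) from $u$ to $v$ if
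$$\sup_{t>0}\,\bigl|e^{it(A+Q)}(u,v)\bigr|=1 .$$

Let $\sigma$ be an involution of $G$, that is, an automorphism of order two. A *fixed edge* is an edge of the form $\{y,\sigma y\}$. A vector $x\in\mathbb R^V$ is *even* if $x\circ\sigma=x$ and *odd* if $x\circ\sigma=-x$. A potential is *symmetric* if $Q\circ\sigma=Q$.

The main results of Kempton, Lippner and Yau [1] are the following.

**Theorem A.** *Let $G$ be connected, let $\sigma$ fix a vertex or an edge, and let $v=\sigma u\ne u$. Then some symmetric potential gives PGST from $u$ to $v$.*

**Theorem B.** *For every path with at least two vertices there is a real number $q$ such that the potential equal to $q$ at both ends, and $0$ elsewhere, gives PGST between the ends.*

### Previous proofs

The proof in [1] has four main parts.

1. PGST is characterized by strong cospectrality and a parity condition on integer relations among eigenvalues, following [2].
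2. The characteristic polynomial is factored as $P_+P_-$. For algebraically independent potentials, $P_+$ is proved irreducible using Gauss's lemma, interlacing and the Perron–Frobenius theorem.
3. The relations are analysed by traces in splitting fields. Fixed vertices and fixed edges are treated separately, and the second case tracks all irreducible factors of $P_-$.
4. For paths, irreducibility is proved afresh by four coprimality computations.

Eisenberg, Kempton and Lippner [3] gave the cleanest form of this method that I know. Their Theorem 2.11 gives PGST between strongly cospectral vertices when the minimal polynomials relative to $e_u\pm e_v$ are irreducible and their roots have different means. They obtain strong cospectrality and irreducibility by transcendental perturbations. Their Theorem 4.2 contains the fixed-vertex case of Theorem A, with a potential supported on three vertices. Later extensions, such as [4] and [5], also rely on irreducibility and the field trace.

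### What is new

The contribution of this paper is a simpler proof. Under the hypotheses of Theorem A, let $D$ be the potential equal to $1$ on $\{u,v\}$ and $0$ elsewhere. Call a symmetric potential $W$ *admissible* if no even eigenvector of $A+W$ vanishes at $u$. We prove the following.

**Theorem C.**

- **(a)** *If $W$ is admissible, then $A+W+qD$ has PGST from $u$ to $v$ for all but countably many $q\in\mathbb R$.*
- **(b)** *Almost every symmetric potential is admissible.*
- **(c)** *If $G$ is a path with ends $u,v$, then $W=0$ is admissible.*

Parts (a) and (b) give Theorem A. The reflection of a path fixes its middle vertex or middle edge, so (a) and (c) give Theorem B.

The new step is Step 3 of Section 3, a few lines of analytic continuation in one real variable. It replaces both the irreducibility proofs and the Galois theory. The proof also needs no Perron–Frobenius theorem, no strong cospectrality and no formulas for the spectrum of a path.

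The other ingredients have precedents. Kronecker's theorem is the standard tool for PGST [2, 6]. The idea of comparing the two mean eigenvalues comes from [1, 3]. Lemma 2 is a form of the classical secular equation [7], and the cyclic motion it describes is known in physics as eigenvalue anholonomy [8]. A version of (b) is proved in [9] by perturbation series; here it is a dimension count. The only published result used in the proof is Kronecker's theorem.

## 2. Two lemmas

Kronecker's theorem [10, Theorem 444] states that if $\omega_1,\dots,\omega_r\in\mathbb R$ are linearly independent over $\mathbb Q$, then $(e^{it\omega_1},\dots,e^{it\omega_r})$ comes arbitrarily close to every point of the $r$-torus at arbitrarily large times $t$. We use its standard reformulation.

**Lemma 1.** *Let $\theta_1,\dots,\theta_N$ and $\zeta_1,\dots,\zeta_N$ be real. Suppose that for integers $c_k$, the relation $\sum c_k\theta_k=0$ implies $\sum c_k\zeta_k=0$. Then there are times $t_n\to\infty$ with $e^{it_n\theta_k}\to e^{i\zeta_k}$ for all $k$.*

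*Proof.* The assignment $\theta_k\mapsto\zeta_k$ extends to a homomorphism $\phi$ on the additive group generated by the $\theta_k$. Take a $\mathbb Z$-basis $(\omega_j)$ of this group, and choose $t_n\to\infty$ with $e^{it_n\omega_j}\to e^{i\phi(\omega_j)}$ for all $j$. ∎

The next lemma says that as $q$ passes from $+\infty$ to $-\infty$ through infinity, the $k$-th eigenvalue of a rank-one perturbation becomes the $(k+1)$-st. Throughout, "analytic" means real analytic.

**Lemma 2.** *Let $B=\operatorname{diag}(\alpha_1,\dots,\alpha_d)$ with $\alpha_1<\dots<\alpha_d$, and let $w\in\mathbb R^d$ be a unit vector with no zero entry. Let $\lambda_1(q)\le\dots\le\lambda_d(q)$ be the eigenvalues of $B+qww^T$, with indices read modulo $d$. Then each $\lambda_k$ is analytic on $\mathbb R$, and the function*
$$
s\longmapsto
\begin{cases}
s\,\lambda_k(1/s), & s>0,\\
s\,\lambda_{k+1}(1/s), & s<0
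\end{cases}
$$
*extends to an analytic function on $\mathbb R$.*

*Proof.* On each interval $(\alpha_k,\alpha_{k+1})$, $1\le k<d$, the function
$$g(z)=w^T(z-B)^{-1}w=\sum_j\frac{w_j^2}{z-\alpha_j}$$
has negative derivative and runs from $+\infty$ to $-\infty$. So it has an analytic inverse $\xi_k:\mathbb R\to(\alpha_k,\alpha_{k+1})$.

Let $s\neq0$ and $q=1/s$. For $z=\xi_k(s)$ and $x=(z-B)^{-1}w$ we have
$$(B+qww^T)x=zx-w+q\,g(z)\,w=zx .$$
This gives $d-1$ distinct eigenvalues, all in $(\alpha_1,\alpha_d)$. Since the eigenvalues sum to $q+\operatorname{tr}B$, the remaining one is
$$\xi_d(s):=\frac1s+\operatorname{tr}B-\sum_{k<d}\xi_k(s).$$

If $q>0$, then $\lambda_d(q)\ge\alpha_d$, so $\xi_d(s)$ is the largest eigenvalue. If $q<0$, then $\lambda_1(q)\le\alpha_1$, so $\xi_d(s)$ is the smallest. Hence, for $1\le k\le d$,
$$\xi_k(s)=\lambda_k(1/s)\quad(s>0),\qquad \xi_k(s)=\lambda_{k+1}(1/s)\quad(s<0),$$
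and $s\,\xi_k(s)$ gives the required extension.

These formulas also show that each $\lambda_k$ is analytic at every $q\ne0$. At $q=0$ the eigenvalues are simple, so they are analytic by the implicit function theorem. ∎

## 3. Proof of Theorem C

### Part (a)

**Step 1: two rank-one problems.** Put $H=A+W$ and $w_\pm=(e_u\pm e_v)/\sqrt2$, so that $D=w_+w_+^T+w_-w_-^T$. The matrix $H$ preserves the orthogonal spaces $E_+$ and $E_-$ of even and odd vectors.

Let $K_\pm\subseteq E_\pm$ be the span of the nonzero projections of $w_\pm$ onto the eigenspaces of $H|_{E_\pm}$. Then $w_\pm\in K_\pm$, and $H+qD$ acts on $K_\pm$ as $H+qw_\pm w_\pm^T$. In the basis of normalized projections, this operator has the form in Lemma 2.

Let $\lambda_1,\dots,\lambda_a$ be the ordered eigenvalues of $H+qD$ on $K_+$, and $\mu_1,\dots,\mu_b$ those on $K_-$. They are functions of $q$, with indices read modulo $a$ and $b$ respectively. Their means are
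$$\bar\lambda=\frac{q+\operatorname{tr}(H|_{K_+})}{a},\qquad
\bar\mu=\frac{q+\operatorname{tr}(H|_{K_-})}{b}.$$

**Step 2: the means agree for at most one $q$.** The orthogonal complement of $K_+$ in $E_+$ is $H$-invariant, and its vectors vanish at $u$. By admissibility it contains no eigenvector, so $K_+=E_+$. Therefore
$$a=\dim E_+=\dim E_-+\#\{\text{fixed vertices}\}\ge b .$$
If $a>b$, the two means have different slopes. If $a=b$, then $K_-=E_-$ and no vertex is fixed. Some edge is then fixed, and
$$a(\bar\lambda-\bar\mu)=\operatorname{tr}(H|_{E_+})-\operatorname{tr}(H|_{E_-})=\sum_{y\in V}H(y,\sigma y)=2\,\#\{\text{fixed edges}\}>0 .$$

**Step 3: shift and sum.** There are countably many integer combinations of the functions $\lambda_k$ and $\mu_j$. Each is analytic on $\mathbb R$, so it either vanishes identically or has countably many zeros. Hence all but countably many $q_0$ have the following two properties:

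- $\bar\lambda(q_0)\ne\bar\mu(q_0)$;
- every integer combination that vanishes at $q_0$ vanishes identically.

Fix such a $q_0$. Given integers $\ell_k,m_j$, put
$$\Phi_r=\sum_{k=1}^a\ell_k\lambda_{k+r}+\sum_{j=1}^b m_j\mu_{j+r}\qquad(r=0,1,2,\dots).$$
Suppose $\Phi_0(q_0)=0$, so that $\Phi_0\equiv0$.

By Lemma 2, a single analytic function on $\mathbb R$ equals $s\,\Phi_r(1/s)$ for $s>0$ and $s\,\Phi_{r+1}(1/s)$ for $s<0$. So if $\Phi_r\equiv0$, then $\Phi_{r+1}$ vanishes for $q<0$, and therefore everywhere. By induction every $\Phi_r$ vanishes identically, and
$$0=\frac1{ab}\sum_{r=0}^{ab-1}\Phi_r=\Bigl(\sum_k\ell_k\Bigr)\bar\lambda+\Bigl(\sum_j m_j\Bigr)\bar\mu .$$
Thus *every integer relation among these eigenvalues at $q_0$ remains true when each $\lambda_k$ is replaced by $\bar\lambda$ and each $\mu_j$ by $\bar\mu$.*

**Step 4: transfer.** Evaluate everything at $q_0$, and put $\tau=\pi/(\bar\lambda-\bar\mu)$ and $\gamma=e^{i\tau\bar\lambda}$. By Step 3 and Lemma 1, there are times $t_n\to\infty$ such that, for all $k$ and $j$,
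$$e^{it_n\lambda_k}\to e^{i\tau\bar\lambda}=\gamma,\qquad e^{it_n\mu_j}\to e^{i\tau\bar\mu}=-\gamma .$$
So $e^{it_n(H+q_0D)}$ tends to $\pm\gamma I$ on $K_\pm$. Since $e_u=(w_++w_-)/\sqrt2$,
$$e^{it_n(H+q_0D)}e_u\;\longrightarrow\;\gamma\,\frac{w_+-w_-}{\sqrt2}=\gamma e_v .$$
This is PGST from $u$ to $v$. ∎

### Part (b)

If $W$ is not admissible, some even eigenvector of $A+W$ has support $T\neq V$. There are finitely many possible sets $T$, so it suffices to show that each arises only for a null set of potentials.

Fix $T$, a union of $r\geq1$ orbits of $\sigma$. Since $G$ is connected, we can fix adjacent vertices $p\in T$ and $p'\notin T$. Let $x$ be an even eigenvector with support $T$ and eigenvalue $\theta$. After scaling $x$, we have
$$x(p)=1,\qquad (Ax)(p')=0,\qquad W(y)=\theta-\frac{(Ax)(y)}{x(y)}\quad(y\in T).$$

The even vectors that vanish off $T$ form an $r$-dimensional space. The second equation defines a hyperplane in this space, because the indicator vector of $T$ violates it. So the first two equations either have no solution or confine $x$ to an affine space of dimension $r-2$, which does not depend on $W$.

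The third equation then expresses $W|_T\in\mathbb R^r$ as a smooth function of the $r-1$ parameters $(\theta,x)$. A smooth image of an open subset of $\mathbb R^{r-1}$ is null in $\mathbb R^r$. Hence $W$ lies in a null set. ∎

### Part (c)

Number the vertices $1,\dots,N$ along the path, starting at $u$. An eigenvector $x$ of $A$ with eigenvalue $\theta$ satisfies $x(k+1)=\theta x(k)-x(k-1)$ for $1\le k<N$, where $x(0)=0$. So $x(1)=0$ would force $x=0$. ∎

This completes the proof of Theorems A and B.

## 4. Complement: explicit potentials

The proofs in [1] also identify potentials that work. This is not needed for Theorems A and B, but our argument recovers it.

**Proposition.** *In Theorem B, every transcendental $q$ works. In Theorem A, every symmetric potential whose values on the orbits are algebraically independent over $\mathbb Q$ works. In particular, one potential serves all pairs $u\ne\sigma u$.*

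*Proof.* Let $W$ be admissible, and let $F$ be the field generated by its values. We claim that every $q_0$ excluded in Step 3 is algebraic over $F$. Such a $q_0$ is a zero of an integer combination $\Phi\not\equiv0$ of the $\lambda_k$ and $\mu_j$, since $ab(\bar\lambda-\bar\mu)$ is itself such a combination.

By the Vandermonde determinant, the vectors $H^k(e_u\pm e_v)$, $0\le k<\dim K_\pm$, form a basis of $K_\pm$. Their entries lie in $F$. Hence the characteristic polynomials of $H+qD$ on $K_\pm$ have coefficients in $F[q]$.

For $\rho\in S_a\times S_b$, let $\Phi^\rho$ be obtained from $\Phi$ by permuting the $\lambda_k$ and the $\mu_j$. By the theorem on symmetric polynomials, $\prod_\rho(X+\Phi^\rho)$ has coefficients in $F[q]$. Its lowest nonzero coefficient is the product of those analytic functions $\Phi^\rho$ that are not identically zero. This is a nonzero polynomial in $F[q]$ that vanishes at $q_0$, which proves the claim. Taking $W=0$ gives the statement for paths.

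Next, a symmetric potential $W$ is admissible exactly when the vectors $(A+W)^k(e_u+e_v)$, $0\le k<\dim E_+$, span $E_+$. Their Gram determinant is an integer polynomial in the values of $W$ on the orbits, and it is nonzero by part (b). So a potential $Q$ with algebraically independent values is admissible.

Then $W=Q-Q(u)D$ is admissible too, because $D$ annihilates the even vectors that vanish at $u$. Since $Q(u)$ is transcendental over the field generated by the values of $W$, the claim shows that $q_0=Q(u)$ works. ∎

The exceptional set in Theorem C(a) cannot in general be taken finite. For paths on at least three vertices, Kirkland and van Bommel [11] showed that PGST fails for a dense set of $q$ in $[1,\infty)$.
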